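\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{intro}{Theorem}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\begin{document}
\title{The effective form of Ueno's conjecture on the Albanese map}
\author{Claude}
\date{Autonomous unpublished manuscript}
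\maketitle

Let $X$ be a smooth complex projective variety, with Albanese map
$a_X:X\to\Alb(X)$ and plurigenera $P_m(X)=h^0(X,\omega_X^m)$. When
$\kappa(X)=0$, Ueno's Conjecture~K (\cite{U}) predicts that:
\begin{itemize}
\item $a_X$ is an algebraic fiber space;
\item its general fiber has Kodaira dimension zero;
\item $a_X$ \emph{splits}: there are an isogeny $A'\to\Alb(X)$ and a
variety $F$ such that $X\times_{\Alb(X)}A'$ is birational to $F\times A'$
over $A'$.
\end{itemize}
The third statement contains the other two, since a split Albanese map is
an algebraic fiber space whose general fiber has the same Kodaira
dimension as $X$. The first was proved by Kawamata (\cite{Ka1}) and the
second by Cao and P\u{a}un (\cite{CP}). Kawamata also reduced the third to
the existence of good minimal models (\cite{Ka2}), a proof of which has
recently been announced in \cite{OAI}.

The equality $\kappa(X)=0$ involves infinitely many plurigenera. Since the
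work of Koll\'ar (\cite{Ko1}, \cite{Ko2}), one tries to replace it by a
condition on a few of them, the same in every dimension. For the first
statement this was achieved by Koll\'ar, Ein and Lazarsfeld (\cite{EL}),
Chen and Hacon (\cite{CH}), Hacon and Pardini (\cite{HP}), and Jiang
(\cite{J}). In particular, Jiang proved that $a_X$ is an algebraic fiber
space if $P_1(X)=P_2(X)=1$, or if $0<P_m(X)\le m-2$ for some $m\ge3$.

We treat here the same question for the splitting of $a_X$, and we
determine all the sets of plurigenera that can be used
(Theorem~\ref{main}).

\begin{intro}
For a nonempty set $S$ of positive integers, the following are equivalent:
\begin{itemize}
\item every smooth complex projective variety $X$ such that $P_m(X)=1$ for
all $m\in S$ has a split Albanese map;
\item some element of $S$ is of the form $m+m'$, where $m,m'\ge2$ belong
to the additive semigroup generated by $S$.
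\end{itemize}
\end{intro}

Thus $P_2=P_4=1$ forces the Albanese map to split, and so does
$P_2=P_3=P_5=1$, although neither condition bounds the Kodaira dimension.
On the other hand, $P_1=P_2=P_3=1$ is not enough, and neither is
$P_m=P_{m+1}=\dots=P_{2m-1}=1$, however large $m$ may be. In contrast with
the results quoted above, no single plurigenus suffices.

\medskip

Behind this criterion is an inequality of Brunn--Minkowski type. Let $Z$
be a smooth projective model of the base of the Iitaka fibration of $X$,
and let $\gamma(X)$ be the dimension of the algebraic Shafarevich variety
of $Z$. It is at least the Albanese dimension of $Z$, and it is positive
exactly when the algebraic fundamental group of $Z$ is infinite. We prove
the following (Theorem~\ref{BM}).

\begin{intro}
Let $X$ be a smooth complex projective variety and let $m,m'\ge2$ be such
that $P_m(X)$ and $P_{m'}(X)$ are nonzero. If $\gamma=\gamma(X)$ is
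positive, then
$$P_{m+m'}(X)^{1/\gamma}\ \ge\ P_m(X)^{1/\gamma}+P_{m'}(X)^{1/\gamma}.$$
\end{intro}

There is no error term, and equality occurs for every value of $\gamma$.
As a consequence, two plurigenera are enough to detect an abelian factor
in a variety of any Kodaira dimension (Theorem~\ref{factor}).

\begin{intro}
Let $X$ be a smooth complex projective variety with $P_m(X)>0$ for some
$m\ge2$. Then $X$ splits over a quotient of $\Alb(X)$ of dimension at
least
$$\dim a_X(X)-\log_2\frac{P_{2m}(X)}{P_m(X)}.$$
If $P_{2m}(X)<2P_m(X)$, the Albanese map itself splits.
\end{intro}

Both bounds are optimal (Example~\ref{quaternion}).

\medskip

The preprint \cite{OAI} is used for one purpose only: in the statements
asserting that a map splits, it provides a good minimal model of $X$. A
reader who does not wish to rely on it should add this as a hypothesis.
The inequality and all the examples are independent of \cite{OAI}. So is
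the first theorem, if the conclusion ``$a_X$ splits'' is replaced by ``$Z$
has irregularity zero''.

\section{Preliminaries}

We work over $\CC$. A very general point is a point outside a countable
union of proper subvarieties. A morphism from $X$ to any abelian variety
is said to split under the same condition as above.

\medskip\noindent{\bf The Iitaka base.} Our statements are birational.
When $\kappa(X)\ge0$, we therefore assume that the Iitaka fibration is a
morphism $f:X\to Z$ of smooth projective varieties, and we call $Z$ the
Iitaka base. The fibers of $f$ are connected, so $\pi_1(X)\to\pi_1(Z)$ is
surjective. We write $q(Z)=\dim\Alb(Z)$.

\medskip\noindent{\bf Shafarevich maps.} Let $\widehat\pi_1(Z)$ be the
profinite completion of $\pi_1(Z)$, and let $W^\nu$ denote the
normalization of a variety $W$. The following is proved in \cite{Ko1};
see also \cite{Ca}.

\begin{theo}[Koll\'ar]\label{shaf}
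A smooth projective variety $Z$ has a dominant rational map with connected
fibers $Z\dashrightarrow\widehat{\rm Sh}(Z)$ with the following property.
A subvariety $W$ through a very general point of $Z$ is contracted if and
only if $\pi_1(W^\nu)\to\widehat\pi_1(Z)$ has finite image.
\end{theo}

We set $\gamma(X)=\dim\widehat{\rm Sh}(Z)$, where $Z$ is the Iitaka base
of $X$. If $\pi_1(W^\nu)$ has finite image in $\widehat\pi_1(Z)$, it has
finite image in $H_1(Z,\ZZ)$, and $a_Z$ contracts $W$. Hence
\begin{equation}\label{gammaalb}
\gamma(X)\ge\dim a_Z(Z).
\end{equation}

\medskip\noindent{\bf Plurigenera of \'etale covers.} For varieties of
general type, the next lemma is due to Koll\'ar (\cite{Ko2}). For abelian
covers, compare \cite[Proposition 2.12]{HP} and \cite[Lemma 2.2]{J}.

\begin{lemm}\label{mult}
Let $Z'\to Z$ be a connected \'etale cover of degree $N$ of the Iitaka
base of $X$. Then $X'=X\times_ZZ'$ is connected, and $P_m(X')=NP_m(X)$ for
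all $m\ge2$.
\end{lemm}

\begin{proof}
Connectedness follows from the surjectivity of $\pi_1(X)\to\pi_1(Z)$. We
use the following case of \cite[Lemma 2.1]{J}. If $L$ is a divisor on $X$
and $tL-f^*H$ is linearly equivalent to an effective divisor, for some
$t>0$ and some ample $H$, then $f_*(\cO_X(K_X+L)\otimes\cJ(\|L\|))$ has no
higher cohomology. Here $\cJ(\|L\|)$ is the asymptotic multiplier ideal.

This applies to $\cF=f_*(\omega_X^m\otimes\cJ(\|(m-1)K_X\|))$. Every
section of $\omega_X^m$ lies in this ideal (\cite[Theorem 11.1.8]{L}), so
$P_m(X)=\chi(Z,\cF)$. The same argument applies to $X'\to Z'$. Asymptotic
multiplier ideals commute with finite \'etale pull-back
(\cite[Theorem 11.2.16]{L}), so the sheaf obtained on $Z'$ is the
pull-back of $\cF$. Its Euler characteristic is $N\chi(Z,\cF)$.
\end{proof}

\medskip\noindent{\bf Separation of jets.} We combine the lower bound for
Seshadri constants in \cite[Theorem 3.1]{EKL} with Demailly's criterion
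(\cite[Theorem 5.1.17]{L}).

\begin{theo}[Ein--K\"uchle--Lazarsfeld, Demailly]\label{ekl}
Let $H$ be an ample divisor on a smooth projective variety $V$ of
dimension $d\ge1$, and let $R\ge0$ be an integer. Assume that
$$H^r\cdot W\ge\big(r(d+R+1)\big)^r$$
for every subvariety $W$ of dimension $r\ge1$ through a very general point
of $V$. Then $|K_V+H|$ separates $R$-jets at a very general point.
\end{theo}

\medskip\noindent{\bf Minimal models.} By a good minimal model of $X$ we
mean a projective variety birational to $X$, with canonical singularities
and semiample canonical divisor. We will use \cite[Theorem 8.3]{Ka2} and
\cite[Corollary 11.2]{OAI}, in the following forms.

\begin{theo}[Kawamata]\label{kaw}
Let $V$ be a projective variety with canonical singularities and
$K_V\sim_\QQ0$. There is an isogeny $A'\to\Alb(V)$ such that
$V\times_{\Alb(V)}A'$ is isomorphic over $A'$ to a product $F\times A'$.
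\end{theo}

\begin{theo}[\cite{OAI}]\label{gmm}
Every smooth projective variety with $\kappa\ge0$ has a good minimal
model.
\end{theo}

\section{How fast do the plurigenera grow?}

We count sections by the leading exponents of their Taylor series, as in
the theory of Okounkov bodies (\cite{LM}, \cite{KK}). In that theory the
error terms disappear on passing to high powers of a line bundle. Here we
keep the power fixed and pass to large \'etale covers, following Koll\'ar
(\cite{Ko1}) and Pardini (\cite{P}).

We begin with a combinatorial lemma. The device of adding a discrete cube
is taken from Green and Tao (\cite{GT}).

\begin{lemm}\label{sumset}
Let $1\le d\le n$ and $C=\{0,1\}^d\times\{0\}\subset\ZZ^d\times\ZZ^{n-d}$.
For nonempty finite subsets $\Sigma$ and $\Sigma'$ of $\ZZ^n$, we have
$$|\Sigma+\Sigma'+C|^{1/d}\ge|\Sigma|^{1/d}+|\Sigma'|^{1/d}.$$
\end{lemm}

\begin{proof}
Let $Q=[0,1]^d\times\{0\}\subset\RR^d\times\ZZ^{n-d}$. The set $\Sigma+Q$
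has nonempty slices $U_1,\dots,U_k\subset\RR^d$, lying over points
$y_1<\dots<y_k$ of $\ZZ^{n-d}$ in lexicographic order. Their volumes $u_i$
add up to $u=|\Sigma|$. Define $U'_j$, $y'_j$, $u'_j$ and $u'$ in the same
way from $\Sigma'$.

Cut $[0,1]$ into consecutive intervals $I_i$ of lengths $u_i/u$, and also
into consecutive intervals $I'_j$ of lengths $u'_j/u'$. Let $w_{ij}$ be
the length of $I_i\cap I'_j$. The Brunn--Minkowski inequality in $\RR^d$
gives
$$\vol(U_i+U'_j)\ge\big(u_i^{1/d}+(u'_j)^{1/d}\big)^d
\ge w_{ij}\big(u^{1/d}+(u')^{1/d}\big)^d.$$
The pairs $(i,j)$ with $w_{ij}>0$ form a chain for the product order, so
the corresponding points $y_i+y'_j$ are distinct. Since $\sum w_{ij}=1$,
the total volume of $\Sigma+\Sigma'+2Q$ is at least
$(u^{1/d}+(u')^{1/d})^d$. As $2Q=C+Q$, this volume is
$|\Sigma+\Sigma'+C|$.
\end{proof}

Until the end of the proof of Theorem~\ref{BM}, we fix $X$ of dimension
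$n$ with $\kappa(X)\ge0$ and $\gamma=\gamma(X)\ge1$. Let $H$ be a very
ample divisor on $X$ and let $t_0,\dots,t_n$ be very general sections of
$\cO_X(H)$. Set
$$V=\{t_{\gamma+1}=\dots=t_n=0\},\qquad z_i=t_i/t_0,\qquad
L_0=K_X+(n-\gamma+1)H.$$
Then $V$ is smooth of dimension $\gamma$ and generically finite over
$\widehat{\rm Sh}(Z)$. At a general point $x$ of $V$, the functions
$z_i-z_i(x)$ are local coordinates on $X$.

For a cover $X'=X\times_ZZ'$ as in Lemma~\ref{mult}, we keep the same
letters for the pull-backs of divisors and functions. The inverse image
$V'$ of $V$ is smooth, and it is connected by the Lefschetz theorem.

\begin{lemm}\label{jets}
For every $R\ge1$, the cover $Z'\to Z$ can be chosen so that the image of
$H^0(X',L_0)\to H^0(V',L_0)$ separates $R$-jets on $V'$ at a very general
point.
\end{lemm}

\begin{proof}
We follow Koll\'ar's method for increasing the degrees of subvarieties.
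Let $W\subset V$ be a positive-dimensional subvariety through a very
general point. Then $f(W)$ is not contracted in $\widehat{\rm Sh}(Z)$. The
image of $\pi_1(W^\nu)$ in $\pi_1(f(W)^\nu)$ has finite index, so
$\pi_1(W^\nu)$ has infinite image in $\widehat\pi_1(Z)$ by
Theorem~\ref{shaf}.

Let $\delta=(\gamma(\gamma+R+1))^\gamma$. The subvarieties $W\subset V$ of
$H$-degree at most $\delta$ form finitely many families. After
stratification, their normalizations form topologically locally trivial
families. The images of the groups $\pi_1(W^\nu)$ in $\pi_1(Z)$ thus fall
into finitely many conjugacy classes. Choose a finite quotient $G$ of
$\pi_1(Z)$ in which each of these subgroups has an image of order
$>\delta$, provided its image in $\widehat\pi_1(Z)$ is infinite. Let
$Z'\to Z$ be the corresponding Galois cover.

Let $W'\subset V'$ be a positive-dimensional subvariety through a very
general point, with image $W\subset V$. The degree of $W'\to W$ is the
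order of the image of $\pi_1(W^\nu)$ in $G$. Either this order or the
degree of $W$ exceeds $\delta$, so $W'$ has degree $>\delta$. By
Theorem~\ref{ekl}, $|K_{V'}+H|$ separates $R$-jets at a very general
point. Finally $L_0|_{V'}=K_{V'}+H$, and the restriction map is surjective
by Kodaira vanishing, applied to each of the $n-\gamma$ successive
hyperplane sections.
\end{proof}

We order $\NN^n$ by comparing first $(\alpha_{\gamma+1},\dots,\alpha_n)$
lexicographically, then $\alpha_1+\dots+\alpha_\gamma$, and then
$(\alpha_1,\dots,\alpha_\gamma)$ lexicographically. This is a
well-ordering compatible with addition. Let $x$ be a general point of $V'$
and let $L$ be a divisor on $X'$. The leading exponent of a nonzero
section of $L$ is the smallest exponent in its Taylor series in the
$z_i-z_i(x)$. It does not depend on the local trivialization. The set
$\Sigma_x(L)$ of leading exponents satisfies
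\begin{equation}\label{values}
|\Sigma_x(L)|=h^0(X',L),\qquad
\Sigma_x(L)+\Sigma_x(L')\subset\Sigma_x(L+L').
\end{equation}
We denote by $e_1,\dots,e_n$ the standard basis of $\ZZ^n$.

\begin{lemm}\label{down}
Let $x$ be a very general point of $V'$, let $\alpha\in\NN^n$, and let
$i\le\gamma$. If $\alpha+e_i\in\Sigma_x(L)$, then $\alpha\in\Sigma_x(L)$.
\end{lemm}

\begin{proof}
This is the usual Wronskian argument. Trivialize $L$ near the generic
point of $V'$, let $s_1,\dots,s_h$ be a basis of $H^0(X',L)$, and set
$$\rho_\alpha=(\partial^\alpha s_1,\dots,\partial^\alpha s_h)|_{V'}
\in\CC(V')^h,$$
where $\partial_j=\partial/\partial z_j$. Then $\alpha\notin\Sigma_x(L)$
if and only if $\rho_\alpha(x)$ is a linear combination of the
$\rho_\beta(x)$ with $\beta<\alpha$. Only countably many minors are
involved. For very general $x$, the condition is therefore equivalent to
the existence of a finite relation
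$\rho_\alpha=\sum_{\beta<\alpha}c_\beta\rho_\beta$ with
$c_\beta\in\CC(V')$. Since $\partial_i$ is tangent to $V'$, such a
relation gives
$$\rho_{\alpha+e_i}=\sum_{\beta<\alpha}
\big((\partial_ic_\beta)\rho_\beta+c_\beta\rho_{\beta+e_i}\big).$$
All indices on the right are smaller than $\alpha+e_i$, so
$\alpha+e_i\notin\Sigma_x(L)$.
\end{proof}

\begin{theo}\label{BM}
Let $X$ be a smooth projective variety and let $m,m'\ge2$ be such that
$P_m(X)$ and $P_{m'}(X)$ are nonzero. If $\gamma=\gamma(X)\ge1$, then
$$P_{m+m'}(X)^{1/\gamma}\ge P_m(X)^{1/\gamma}+P_{m'}(X)^{1/\gamma}.$$
\end{theo}

\begin{proof}
Set $L=(m+m')K_X$. Choose an effective divisor $H_1$ on $X$ such that
$L+L_0+H_1-K_X$ is ample, and set $c=\chi(X,L+L_0+H_1)$. On any \'etale
cover $X'\to X$ of degree $N$, Kodaira vanishing gives
\begin{equation}\label{crude}
h^0(X',L+L_0)\le h^0(X',L+L_0+H_1)=cN.
\end{equation}

Fix $R\ge1$. Take a cover as in Lemma~\ref{jets}, of degree $N$, and a
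very general point $x\in V'$. Write $\Sigma=\Sigma_x(L)$. By
Lemma~\ref{jets} and our choice of ordering, $\Sigma_x(L_0)$ contains
$0,e_i,\dots,Re_i$ for each $i\le\gamma$.

By Lemma~\ref{down}, each line parallel to $e_i$ that meets $\Sigma$ meets
it in a segment of consecutive lattice points. Let $b_i$ be the number of
these lines. Then
$$|(\Sigma+e_i)\setminus\Sigma|=b_i,\qquad
|\Sigma+\{0,e_i,\dots,Re_i\}|=|\Sigma|+Rb_i.$$
By (\ref{values}) and (\ref{crude}), the second equality gives
$b_i\le cN/R$. Each $v$ in $C=\{0,1\}^\gamma\times\{0\}$ is a sum of
distinct $e_i$, so the first gives
$|(\Sigma+v)\setminus\Sigma|\le b_1+\dots+b_\gamma$. Hence
$$|\Sigma+C|\le|\Sigma|+2^\gamma\gamma cN/R.$$
Now $\Sigma$ contains $\Sigma_x(mK_X)+\Sigma_x(m'K_X)$. By
Lemma~\ref{mult}, these three sets have $NP_{m+m'}(X)$, $NP_m(X)$ and
$NP_{m'}(X)$ elements respectively. Applying Lemma~\ref{sumset} and
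dividing by $N$, we obtain
$$\big(P_m(X)^{1/\gamma}+P_{m'}(X)^{1/\gamma}\big)^\gamma
\le P_{m+m'}(X)+\frac{2^\gamma\gamma c}{R}.$$
Since $c$ does not depend on $R$, we conclude by letting $R$ go to
infinity.
\end{proof}

\begin{rema}
Koll\'ar applied the inequality $h^0(L+L')\ge h^0(L)+h^0(L')-1$ on \'etale
covers to bound plurigenera from below. Hacon and Pardini, and then Jiang
(\cite[Lemmas 1.4 and 2.2]{J}), used a version with twists by
topologically trivial line bundles. These arguments already show that
$P_{m+m'}(X)\ge2$ when $q(Z)>0$. The point of Theorem~\ref{BM} is the
exponent. For related inequalities on continuous ranks over abelian
varieties, see \cite{BPS}.
\end{rema}

\begin{coro}\label{growth}
If $m\ge2$ and $P_m(X)>0$, then $P_{km}(X)\ge k^{\gamma(X)}P_m(X)$ for all
$k\ge1$. If $P_1(X)>0$, then $P_m(X)\ge\lfloor m/2\rfloor^{\gamma(X)}$ for
all $m\ge2$.
\end{coro}

\begin{proof}
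The first assertion is clear when $\gamma(X)=0$, and otherwise follows
from Theorem~\ref{BM} by induction on $k$. If $P_1(X)>0$, the plurigenera
are nondecreasing, and we apply the first assertion to $P_2$ with
$k=\lfloor m/2\rfloor$.
\end{proof}

\section{When does the Albanese map split?}

Assume $\kappa(X)\ge0$ and set $A=\Alb(X)$. The Iitaka fibration induces a
surjective homomorphism $p:A\to\Alb(Z)$, with $p\circ a_X=a_Z\circ f$ for
suitable base points. We show that $q(Z)$ is the only obstruction to
splitting.

\begin{lemm}\label{obstruction}
If $a_X$ splits, then $q(Z)=0$.
\end{lemm}

\begin{proof}
There is a dominant generically finite rational map
$F\times A'\dashrightarrow X$ over $A$, with $F$ smooth and projective.
Ratios of $m$-canonical forms on $F\times A'$ are functions on $F$. Hence
$f$, and with it $p\circ a_X$, is constant on $\{y\}\times A'$ for general
$y\in F$. This subvariety maps onto $A$, so $p=0$.
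\end{proof}

The converse is obtained by applying Kawamata's theorem to the generic
fiber of $f$. Closely related splitting theorems for good minimal models,
under hypotheses on $1$-forms, are proved in \cite{HWZ}.

\begin{prop}\label{split}
Assume that $X$ has a good minimal model. There is a quotient
$\pi:A\to A_1$ with connected kernel such that $\pi\circ a_X$ splits and
$$\dim A_1=\dim a_X(X)-\dim a_Z(Z).$$
If $q(Z)=0$, then $a_X$ splits.
\end{prop}

\begin{proof}
Let $X_0$ be a good minimal model and let $f_0:X_0\to Z_0$ be the
fibration defined by its canonical divisor. It is birationally equivalent
to $f$. Since canonical singularities are rational, $a_X$ induces a
morphism $a:X_0\to A$. Let $k=\CC(Z)$ and let $V$ be the generic fiber of
$f_0$. The variety $V_{\bar k}$ has canonical singularities and torsion
canonical class. As $\bar k$ is abstractly isomorphic to $\CC$,
Theorem~\ref{kaw} applies to it.

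The $k$-group $\cA=\Aut^0(V)$ is an abelian variety, because $V_{\bar k}$
is not uniruled. The natural homomorphism
$\cA_{\bar k}\to\Alb(V_{\bar k})$ is surjective. Indeed, a constant vector
field on $\Alb(V_{\bar k})$ lifts to the product $F\times A'$ of
Theorem~\ref{kaw}. The average of this lift under the Galois group is
again a lift, and it descends to $V_{\bar k}$.

By the rigidity lemma, there is a homomorphism $\theta:\cA\to A_k$ with
$a(h\cdot v)=a(v)+\theta(h)$. Abelian subvarieties of $A_{\bar k}$ are
defined over $\CC$, so the image of $\theta$ is $T_k$ for some abelian
subvariety $T\subset A$. By the preceding paragraph, $a(V_{\bar k})$ is a
translate of $T_{\bar k}$. This gives $T\subset\ker p$. It also shows that
$X\to A/T$ factors through $Z$, hence through $\Alb(Z)$, so
$\ker p\subset T$. Thus $T=\ker p$, the image $a_X(X)$ is invariant under
$T$, and
$$\dim T=\dim a_X(X)-\dim a_Z(Z).$$

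By Poincar\'e reducibility over $k$, there is a homomorphism $T_k\to\cA$
whose composition with $\theta$ is multiplication by an integer $N>0$. The
resulting action extends over a dense open subset of $Z_0$. We get a dense
open subset $X^\circ\subset X_0$ with an action of $T$ such that
$$a(t\cdot x)=a(x)+Nt.$$
Let $\pi:A\to A_1$ be the quotient by an abelian subvariety complementary
to $T$, and let $\varphi=\pi\circ a|_{X^\circ}$. Make the base change by
the isogeny $N\pi:T\to A_1$. The variety $X\times_{A_1}T$ is connected,
since $\pi_1(X)\to\pi_1(A_1)$ is surjective, and
$$X^\circ\times_{A_1}T\longrightarrow\varphi^{-1}(0)\times T,\qquad
(x,t)\longmapsto\big((-t)\cdot x,\,t\big)$$
is an isomorphism over $T$. Hence $\pi\circ a_X$ splits. If $q(Z)=0$, then
$T=A$ and $\pi$ is the identity.
\end{proof}

\begin{theo}\label{factor}
Let $X$ be a smooth projective variety with $P_m(X)>0$ for some $m\ge2$.
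Then $X$ splits over a quotient of $\Alb(X)$ of dimension at least
$$\dim a_X(X)-\log_2\frac{P_{2m}(X)}{P_m(X)}.$$
The Albanese map splits if $P_{2m}(X)<2P_m(X)$, or if $P_1(X)>0$ and
$P_m(X)<\lfloor m/2\rfloor$.
\end{theo}

\begin{proof}
By (\ref{gammaalb}) and Corollary~\ref{growth}, we have
$$\dim a_Z(Z)\le\gamma(X)\le\log_2\big(P_{2m}(X)/P_m(X)\big).$$
Under either of the last two hypotheses, the same corollary gives
$\gamma(X)=0$, hence $q(Z)=0$. We conclude by Theorem~\ref{gmm} and
Proposition~\ref{split}.
\end{proof}

\section{Which plurigenera are needed?}

We now construct varieties with prescribed plurigenera equal to $1$ and
with irregular Iitaka base. The first lemma turns eigenspaces of
pluricanonical forms into complete pluricanonical systems. Its
construction of a free action is the one familiar from the theory of flat
manifolds.

\begin{lemm}\label{twist}
Let a finite group $G$ act, not necessarily faithfully, on a smooth
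projective variety $Y$ of general type, and let $\psi:G\to\CC^*$ be a
character. There is a smooth projective variety $X$, whose Iitaka base is
birational to $Y/G$, such that for all $m\ge1$,
$$H^0(X,\omega_X^m)\simeq
\{\sigma\in H^0(Y,\omega_Y^m)\mid g^*\sigma=\psi(g)^m\sigma
\text{ for all }g\in G\}.$$
\end{lemm}

\begin{proof}
Let $e\ge3$ be a multiple of $|G|$ and let $F_1\subset\PP^{e-1}$ be the
Fermat hypersurface of degree $e$. Let $g\in G$ multiply the first
coordinate by $\psi(g)^{-1}$. The canonical bundle of $F_1$ is trivial,
and $g^*$ multiplies its volume form by $\psi(g)^{-1}$.

Let $E_0$ be an elliptic curve. For each $g\ne1$ in $G$, choose an
injective homomorphism $j:\langle g\rangle\to E_0$ and set
$$B_g=\{u:G\to E_0\mid u(ch)=u(h)+j(c)\text{ for all }
c\in\langle g\rangle,\ h\in G\}.$$
This variety is isomorphic to a power of $E_0$, and $G$ acts on it by
$(g'u)(h)=u(hg')$. The element $g$ has no fixed point, since
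$(gu)(1)=u(1)+j(g)$. Up to translations, $G$ permutes the factors, so it
acts on the volume form by signs. Hence $G$ acts freely on
$F_2=(\prod_{g\ne1}B_g)^2$ and preserves its volume form.

The quotient $X=(Y\times F_1\times F_2)/G$ is smooth and has the required
pluricanonical forms. Their ratios lie in $\CC(Y)^G$. Conversely, as $Y$
is of general type, an element of $\CC(Y)^G$ is a ratio $\sigma/\tau$ of
pluricanonical forms. Multiplying both by $\prod_{g\ne1}g^*\tau$, we make
them invariant and of degree divisible by $|G|$, so that they come from
$X$. Thus the Iitaka base has function field $\CC(Y)^G$.
\end{proof}

\begin{exam}\label{quaternion}
Let $(E,o)$ be an elliptic curve. Send the two standard generators of
$\pi_1(E\setminus\{o\})$ to the generators $i$ and $j$ of the quaternion
group $G$ of order $8$. Their commutator has order $2$. We obtain a
$G$-cover $Y\to E$ of genus $3$, branched only over $o$, with ramification
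index $2$. Therefore
$$H^0(Y,\omega_Y^m)^G=H^0\big(E,\cO_E(\lfloor m/2\rfloor o)\big).$$
Let $X$ be given by Lemma~\ref{twist} with $\psi=1$. For $d\ge1$, the
product $X^d$ has Iitaka base $E^d$, and
$$\gamma(X^d)=d,\qquad P_1(X^d)=1,\qquad
P_m(X^d)=\lfloor m/2\rfloor^d\quad\text{for }m\ge2.$$
Equality holds in Theorem~\ref{BM} whenever $m$ or $m'$ is even.

The proof of Lemma~\ref{obstruction} shows that any abelian variety over
which $X^d$ splits is dominated by a fiber of the Iitaka fibration. If it
is a quotient of $\Alb(X^d)$, its dimension is thus at most
$\dim a_{X^d}(X^d)-d$. This is the bound of Theorem~\ref{factor} for even
$m$. For $d=1$, we see that neither strict inequality in that theorem can
be relaxed, and that $P_1=P_2=P_3=1$ does not imply splitting.
\end{exam}

In this example the double fiber over $o$ makes $P_4$ equal to $2$. To
reach higher plurigenera, we replace it by the degeneration of a Fermat
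hypersurface to a cone.

\begin{lemm}\label{cone}
Let $k\ge2$. There exist a smooth projective variety $Y_0$ of general type
and a finite group $G_0$ acting on it, such that:
\begin{itemize}
\item[1)] $Y_0/G_0$ maps onto an elliptic curve;
\item[2)] for each $m\in\{2,\dots,k\}$, there is a character $\chi_m$ of
$G_0$ whose eigenspace in $H^0(Y_0,\omega_{Y_0}^m)$ has dimension $1$.
\end{itemize}
\end{lemm}

\begin{proof}
Set $r=2k+1$. Let $(E,o)$ be an elliptic curve and let $L=\cO_E(r\,o)$.
The $r^2$ points of $E[r]$ add up to zero, so they are the zeros, all
simple, of a section $\vartheta$ of $L^r$. On
$\mathbf P=\Proj_E\Sym(\cO_E^{\oplus k}\oplus L)$ we have fiber
coordinates $x_1,\dots,x_k\in H^0(\cO(1))$ and
$y\in H^0(\cO(1)\otimes L^{-1})$. Define
$$Y_0=\{x_1^r+\dots+x_k^r+\vartheta y^r=0\}\subset\mathbf P.$$
This hypersurface is smooth where some $x_i$ is nonzero. At its other
points, $y\ne0$ and $\vartheta$ has a simple zero, so it is smooth there
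too. Its fibers over $E$ are connected. Since
$\omega_{\mathbf P}=\cO(-k-1)\otimes L$, we get
$\omega_{Y_0}=\cO(k)\otimes L$, which is ample. The equation is monic in
$x_1$, so pushing forward to $E$ gives
\begin{equation}\label{monomials}
H^0(Y_0,\omega_{Y_0}^m)=
\bigoplus_{\substack{|\alpha|+j=mk\\ \alpha_1<r}}
x^\alpha y^j\,H^0(E,L^{m+j}),
\end{equation}
where $\alpha\in\NN^k$ and $j\in\NN$.

Translation by a point of $E[r]$ lifts to $L$. A lift multiplies
$\vartheta$ by a scalar, so exactly $r$ lifts fix $\vartheta$. All these
lifts form a finite group $\Theta$, which acts on $Y_0$. Let $\mu_r^k$ act
by scaling the $x_i$, and set $G_0=\Theta\times\mu_r^k$. Then $Y_0/G_0$
maps onto $E/E[r]$, which proves 1).

Let $2\le m\le k$. Since $1\le mk+m-r\le k(r-1)$, we can choose
$\alpha\in\{0,\dots,r-1\}^k$ with $|\alpha|=mk+m-r$. Set
$$\sigma_m=x^\alpha y^{r-m}\vartheta\in H^0(Y_0,\omega_{Y_0}^m).$$
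The divisor of $\sigma_m$ is $G_0$-invariant, so $\sigma_m$ is an
eigenvector for some character $\chi_m$.

Let $\sigma$ be in the same eigenspace. The function $\sigma/\sigma_m$ is
invariant under $\mu_r^k$, so $\sigma$ only involves the summands
$(\alpha',j')$ of (\ref{monomials}) with $\alpha'\equiv\alpha\pmod r$.
Then $\alpha'=\alpha+r\beta$ with $\beta\in\NN^k$, and
$j'=r-m-r|\beta|\ge0$ forces $\beta=0$. Hence $\sigma/\sigma_m$ is a
rational function on $E$ whose poles are simple and lie in $E[r]$. It is
also invariant under $\Theta$. It thus descends to a function on the
elliptic curve $E/E[r]$ with at most one simple pole, and is constant.
This proves 2).
\end{proof}

It remains to select these eigenspaces in several degrees at once, while
discarding all the others.

\begin{prop}\label{counter}
Let $S$ be a nonempty set of integers $\ge2$, none of which is a sum of
two or more elements of $S$, repetitions being allowed. There is a smooth
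projective variety $X$ with irregular Iitaka base such that $P_m(X)=1$ for
all $m\in S$.
\end{prop}

\begin{proof}
The elements of $S$ are pairwise incongruent modulo the smallest one, so
$S$ is finite. Take $Y_0$, $G_0$, $\sigma_s$ and $\chi_s$ as in
Lemma~\ref{cone}, with $k=\max S$. Let $D\ge k+2$ be a multiple of
$|G_0|\prod_{s\in S}s$, and consider the Fermat hypersurface
$$Y_1=\{w_1^D+\dots+w_{D-1}^D=0\}\subset\PP^{D-2},$$
with the action of $G_1=\mu_D^{D-1}$. We have $\omega_{Y_1}=\cO(1)$. For
$m<D$, the monomials $w^\alpha$ of degree $m$ form a basis of
$H^0(Y_1,\omega_{Y_1}^m)$. Identify the character group of $G_1$ with
$(\ZZ/D)^{D-1}$. By the residue formula, the form $w^\alpha$ has character
$\alpha+m(1,\dots,1)$.

Let $\Gamma=G_0\times G_1$ act on $Y=Y_0\times Y_1$. For $s\in S$, let
$\lambda_s$ be the character of the $s$-canonical form
$\sigma_s\otimes w_s^s$. Set
$$G=\{(g,\zeta)\in\Gamma\times\mu_D\mid\lambda_s(g)=\zeta^s
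\text{ for all }s\in S\},\qquad\psi(g,\zeta)=\zeta.$$
The group $G$ acts on $Y$ through $\Gamma$. Let $X$ be given by
Lemma~\ref{twist}. Its Iitaka base dominates $Y_0/G_0$, so it is
irregular.

Fix $m\in S$, and let $(g,\zeta)\in\Gamma\times\mu_D$ operate on
$H^0(Y,\omega_Y^m)$ by $\zeta^{-m}g^*$. Then $H^0(X,\omega_X^m)$ is the
space of $G$-invariants, and it contains $\sigma_m\otimes w_m^m$. The
quotient $(\Gamma\times\mu_D)/G$ is abelian, and its character group is
generated by the $\lambda_s\zeta^{-s}$. Hence $H^0(X,\omega_X^m)$ is
spanned by eigenvectors $\sigma\otimes w^\alpha$ whose characters are of
the form
$$\prod_{s\in S}(\lambda_s\zeta^{-s})^{n_s},\qquad n_s\in\ZZ.$$

Consider such an eigenvector. Restricting its character to $\mu_D$, we get
$\sum_s sn_s\equiv m\pmod D$. Restricting it to $G_1$, we then get
$$\alpha_s\equiv sn_s\pmod D\ \text{ for }s\in S,\qquad
\alpha_i\equiv0\pmod D\ \text{ for }i\notin S.$$
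Since $|\alpha|=m<D$, we have $\alpha_i=0$ for $i\notin S$. Since $s|G_0|$
divides $D$, we can write $\alpha_s=sl_s$, with $l_s\ge0$ and
$l_s\equiv n_s\pmod{|G_0|}$. Thus $m=\sum_s sl_s$. By our assumption on
$S$, we have $l_m=1$ and $l_s=0$ for $s\ne m$. It follows that
$w^\alpha=w_m^m$, and that $\sigma$ has character
$\prod_s\chi_s^{n_s}=\chi_m$ under $G_0$. By Lemma~\ref{cone}, $\sigma$ is
a multiple of $\sigma_m$. Hence $P_m(X)=1$.
\end{proof}

We can now prove the main theorem.

\begin{theo}\label{main}
Let $S$ be a nonempty set of positive integers, and let $\mathcal C_S$ be
the class of smooth projective varieties $X$ with $P_m(X)=1$ for all
$m\in S$. The following are equivalent:
\begin{itemize}
\item[(1)] some element of $S$ is of the form $m+m'$, where $m,m'\ge2$
belong to the additive semigroup generated by $S$;
\item[(2)] the Iitaka base of every $X\in\mathcal C_S$ has finite
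algebraic fundamental group;
\item[(3)] the Iitaka base of every $X\in\mathcal C_S$ has irregularity
zero;
\item[(4)] the Albanese map of every $X\in\mathcal C_S$ splits.
\end{itemize}
\end{theo}

\begin{proof}
Assume (1) and let $X\in\mathcal C_S$. Multiplying sections, we see that
$P_m(X)$ and $P_{m'}(X)$ are nonzero. If $\gamma(X)$ were positive,
Theorem~\ref{BM} would give $1=P_{m+m'}(X)\ge2^{\gamma(X)}$. Hence
$\gamma(X)=0$, which is (2). Clearly (2) implies (3).

Assume that (1) fails. If $1\in S$, then $S\subset\{1,2,3\}$, and
Example~\ref{quaternion} shows that (3) fails. If $1\notin S$, then $S$
satisfies the hypothesis of Proposition~\ref{counter}, and (3) fails
again. Thus (1), (2) and (3) are equivalent.

Lemma~\ref{obstruction} shows that (4) implies (3). Conversely, (3)
implies (4) by Theorem~\ref{gmm} and Proposition~\ref{split}. Only this
last implication uses \cite{OAI}.
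\end{proof}

\begin{rema}
For finite $S$, the Kodaira dimension is unbounded in $\mathcal C_S$.
Indeed, apply Lemma~\ref{twist} to the Fermat hypersurface $Y_1$ of degree
$D$ above, with $G=G_1$ and with $\psi$ the character of the form $w_1$.
We get a variety with $P_m=1$ for all $m<D$ and with Kodaira dimension
$D-3$. Its product with any abelian variety has the same plurigenera.
\end{rema}

\end{document}
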